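\documentclass[a4paper,DIV=14]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\GT}{\mathsf{GTIME}}
\newcommand{\GS}{\mathsf{GSPACE}}
\newcommand{\Search}{\mathrm{Search}}

\begin{document}

\title{A Tight Hierarchy Theorem for Labeling Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent\textbf{Abstract.}
A labeling scheme gives every vertex of a graph a short label, and a decoder infers adjacency from two labels. We ask how much more time a decoder needs in order to represent new graph classes. We lower the overhead of the known hierarchy theorem from doubly exponential to $2^{\Oh(n^2)}$, which separates polynomial-time from exponential-time decoders. For well-behaved time bounds from $2^{n^2}$ upward our condition is necessary and sufficient. Under a hardness assumption about cliques in random graphs, no relativizing proof can lower this threshold. We also show that the complexity of the decoder matters for hereditary graph classes.
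\end{abstract}

\section{Introduction}

Imagine a forest whose $N$ vertices are kept on different computers, any two of which should be able to find out whether they are neighbors by exchanging a short message. One can root the trees, number the vertices, and let each vertex remember its own number and that of its parent. This takes $2\log N$ bits per vertex, and the adjacency test consists of two comparisons.

In general, a labeling scheme for a graph class assigns $\Oh(\log N)$ bits to each vertex of an $N$-vertex graph from the class, so that one fixed decoder can tell from two labels whether their vertices are adjacent. The notion is due to Muller \cite{Mul88} and to Kannan, Naor and Rudich \cite{KNR92}. For a complexity class $\cc{A}$, Chandoo \cite{Cha16,Cha18} writes $\cc{GA}$ for the set of graph classes that have a labeling scheme with a decoder in $\cc{A}$. The running time is measured in the length $n$ of the decoder's input.

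Our question is when a slower decoder can represent more graph classes than a faster one. The classical time hierarchy theorem does not answer this. The faster decoder is free to use different labels, which may be longer by any constant factor and arbitrarily hard to compute.

Here is what was known. Chandoo proved a hierarchy theorem with an overhead of $2^{2^n}$ \cite[Thm.~3.1]{Cha18} and obtained
\[ \cc{GEXP}\subsetneq\cc{G2EXP}\subsetneq\dots\subsetneq\cc{GR}\subsetneq\cc{GALL}. \]
A related result for distance labels appears in \cite{GPPR04}. Chandoo points out two limitations. His argument does not separate $\cc{GP}$ from $\cc{GEXP}$, and it does not provide hereditary separating classes. As far as we know, both problems have remained open.

Later work has concentrated on the length of the labels. Call a graph class small if it has $2^{\Oh(N\log N)}$ graphs on $N$ vertices (such classes are now usually called factorial). In \cite{Cha16} the implicit graph conjecture is written as
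\begin{equation}\label{eq:igc}
\cc{GP}\cap\mathbb{H}=\cc{GALL}\cap\mathbb{H}=\mathbb{H},
\end{equation}
where $\mathbb{H}$ is the set of small, hereditary graph classes. Hatami and Hatami \cite{HH22} refuted the second equality by constructing classes in $\mathbb{H}$ that need labels of length $N^{1/2-\varepsilon}$. Their classes have no labeling scheme at all, so they say nothing about the first equality. Alon \cite{Alo22} showed that every class in $\mathbb{H}$ has labels of length $\Oh(N^{1-\varepsilon})$ for some $\varepsilon>0$ that depends on the class.

\subparagraph*{Missing Subgraphs and Range Avoidance.}
To defeat a decoder one has to find a graph that it cannot represent. Our proofs combine several known ideas for this task. Moon's counting argument \cite{Moo65} shows that every graph misses some induced subgraph of logarithmic size. Eppstein, Lincoln and Vassilevska Williams \cite{ELV23} observed that the smallest one can therefore be found in quasipolynomial time, and proved this optimal under the exponential time hypothesis. Their lower bound does not apply to us, since we do not need the smallest one. Diagonalizing on only a small part of the input is familiar from Kannan's circuit lower bounds \cite{Kan82}.

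Our hereditary classes use the fact that small subgraphs of sparse random graphs have bounded degeneracy, which we take from \cite{HHH23,HH22}. Our oracle follows Wilson \cite{Wil85} in storing the answers of slow machines where fast machines can read them. Its analysis uses a pigeonhole argument over many instances, as in \cite{FS11}. It also resembles recent hardness proofs for range avoidance from assumptions about nondeterministic algorithms; see \cite{LRZ26} and the work of Ilango and of Ren, Wang and Zhong described there.

\subparagraph*{Overview of the Paper.}
Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:hierarchy} we prove the hierarchy theorem with overhead $2^{\Oh(n^2)}$, together with a version for space. It yields $\cc{GP}\subsetneq\cc{GEXP}$ and $\cc{GL}\subsetneq\cc{GPSPACE}$. If $t(n)\ge 2^{n^2}$ and $t(2n)\ge t(n)^2$, then it shows that time $T$ represents a class that time $t$ does not, unless $T(n)\le t(\Oh(n))$, in which case it represents none.

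In Section~\ref{sec:hereditary} we show that all the separations of Chandoo displayed above are witnessed by hereditary classes. This refutes the first equality in \eqref{eq:igc}. The weaker decoders need labels of length $N^{1-\varepsilon}$ for these classes, which is best possible by Alon's result.

In Section~\ref{sec:oracle} we construct an oracle relative to which time $2^{n^2}$ represents no more than linear time. This construction rests on an unproved hypothesis, and we show that some hypothesis is unavoidable. The results of Sections~\ref{sec:hierarchy} and~\ref{sec:hereditary} are unconditional. Section~\ref{sec:final} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{General Notation and Terminology.}
We write $\N=\{1,2,\dots\}$ and $[k]=\{1,\dots,k\}$, and $\log k$ stands for $\lceil\log_2k\rceil$. Further, $\exp^0(n)=n$ and $\exp^{k+1}(n)=2^{\exp^k(n)}$. A graph class is a set of finite graphs closed under isomorphism. It is hereditary if it is closed under induced subgraphs. The definitions below allow directed graphs, but all graphs that we construct are undirected and have no loops.

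\paragraph*{Complexity Classes.}
Machines are deterministic multi-tape Turing machines. A time bound is a nondecreasing function $t\colon\N\to\N$ with $t(n)\ge n$, and a space bound is a nondecreasing function $s\colon\N\to\N$ with $s(n)\ge\log n$. The classes $\cc{TIME}(t)$ and $\cc{SPACE}(s)$ consist of the languages decidable in $\Oh(t(n))$ steps and with $\Oh(s(n))$ work cells, respectively. A bound is constructible if its value at $n$ can be computed from $1^n$ within these resources. The class $k\cc{EXP}$ is $\cc{TIME}(\exp^k(n^{\Oh(1)}))$. The decidable languages form $\cc{R}$, and all languages form $\cc{ALL}$.

Let $M_i$ be the machine whose code is the binary representation of $i$. We fix a universal machine that simulates $\tau$ steps of $M_i$ in $\Oh(\tau\log\tau)$ steps \cite{HS66}, and one that needs only a constant factor more space than $M_i$. The constants depend on $i$.

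\paragraph*{Labeling Schemes.}
The following definition is equivalent to the one in \cite{Cha18}.

\begin{definition}
Let $L\subseteq\{0,1\}^*$ and $\lambda\ge0$. An $(L,\lambda)$-labeling of a graph $G$ is a map $\ell\colon V(G)\to\{0,1\}^\lambda$ such that for all $u,v\in V(G)$
\[ (u,v)\in E(G)\iff \ell(u)\ell(v)\in L. \]
For $c\in\N$, the labeling scheme $(L,c)$ represents a class $\mathcal{C}$ if every $G\in\mathcal{C}$ has an $(L,c\log|V(G)|)$-labeling. We call $L$ its decoder. The set $\cc{GA}$ consists of the graph classes represented by a scheme $(L,c)$ with $L\in\cc{A}$.
\end{definition}

For a machine $M$, an $(M,\lambda)$-labeling is a labeling for the language that $M$ accepts. A labeling can be restricted to a subset of the vertices, and it determines the graph. This gives the following.

\begin{fact}\label{fact:basic}
If $G$ has an $(L,\lambda)$-labeling, then so does every induced subgraph of $G$. At most $2^{k\lambda}$ graphs with vertex set $[k]$ have an $(L,\lambda)$-labeling.
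\end{fact}

\section{A Tight Hierarchy of Labeling Schemes}\label{sec:hierarchy}

Lengthening the labels gives the decoder more time for free. This limits what any hierarchy theorem can say.

\begin{fact}\label{fact:padding}
Let $t,T$ be time bounds. If there is a $d\in\N$ with $T(n)\le t(dn)$ for all large $n$, then $\GT(T)\subseteq\GT(t)$.
\end{fact}
\begin{proof}
Append zeros to every label of length $\lambda$ until it has length $d\lambda$. On an input of length $2d\lambda$, the new decoder cuts out the two old labels and runs the old decoder. This takes $\Oh(d\lambda+T(2\lambda))=\Oh(t(2d\lambda))$ steps.
\end{proof}

Theorem~3.1 of \cite{Cha18} states that $\GT(t(n))\subsetneq\GT(\exp^2(n)\,t(n))$ for all constructible $t$. This needs a correction. For $t=\exp^2$ the larger bound equals $t(n+1)$, so the two sets coincide by Fact~\ref{fact:padding}. The proof in \cite{Cha18} does not charge for the longer labels of the simulated decoder, an omission that does not affect the separations of the classes $\cc{G}k\cc{EXP}$. This is the reason why $t(dn)$ appears below.

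\begin{theorem}\label{thm:time}
For every constructible time bound $T$ there is a class $\mathcal{C}_T\in\GT(T)$ with the following property. Let $t$ be a time bound such that for every $d\in\N$ infinitely many $n$ satisfy
\begin{equation}\label{eq:time}
T(n)\ge 2^{dn^2}\cdot t(dn)\log t(dn).
\end{equation}
Then $\mathcal{C}_T\notin\GT(t)$.
\end{theorem}

\begin{corollary}\label{cor:pexp}
$\cc{GP}\subseteq\GT(2^{n^2})\subsetneq\GT(2^{n^2\log n})\subsetneq\GT(2^{n^3})\subsetneq\GT(2^{n^4})\subsetneq\dots\subsetneq\cc{GEXP}$.
In particular, $\cc{GP}\neq\cc{GEXP}$.
\end{corollary}
\begin{proof}
Any two consecutive time bounds in the chain satisfy \eqref{eq:time} for every $d$ and all large $n$.
\end{proof}

For bounds such as $2^{n^a}$ with $a\ge2$, or $\exp^k(n)$ with $k\ge2$, padding turns out to be the only obstacle to a separation.

\begin{corollary}\label{cor:exact}
Let $t$ be a time bound with $t(n)\ge2^{n^2}$ and $t(2n)\ge t(n)^2$ for all large $n$, and let $T$ be a constructible time bound. Then $\GT(T)\subseteq\GT(t)$ iff there is a $d\in\N$ with $T(n)\le t(dn)$ for all large $n$.
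\end{corollary}
\begin{proof}
``$\Leftarrow$'': This is Fact~\ref{fact:padding}.

``$\Rightarrow$'': Suppose that no such constant exists. Then for every $d$ there are infinitely many $n$ with
\[ T(n)>t(4dn)\ge t(dn)^4\ge 2^{dn^2}\cdot t(dn)\log t(dn). \]
Hence $\mathcal{C}_T$ lies in $\GT(T)$ but not in $\GT(t)$.
\end{proof}

The idea of the proof of Theorem~\ref{thm:time} is as follows. A scheme $(L,c)$ uses labels of length $cm$ for graphs on $2^m$ vertices. In \cite{Cha18} a graph without such a labeling is found by going through all graphs on $2^m$ vertices. However, labels of length $cm$ are already too short for some graph on $2cm+2$ vertices, and the search for this graph takes only $2^{\Oh(m^2)}$ steps. We then add isolated vertices until there are $2^m$ vertices. The opposing scheme must label the result with $cm$ bits per vertex, which is impossible. Our own decoder receives two labels of length $m$, which leaves it enough time to repeat the search.

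We proceed in three steps. We describe the search, use it to define $\mathcal{C}_T$ and its decoder, and finally show that the search finishes in time often enough. The search takes a graph property as a parameter because we use it again in Section~\ref{sec:hereditary}.

\begin{definition}
Let $\mathcal{P}$ be a property of undirected graphs that can be decided in time $\Oh(4^k)$ for graphs on $k$ vertices. The machine $\Search_{\mathcal{P}}$ works as follows on input $(i,\lambda,k)$.
\begin{enumerate}
\item It simulates $M_i$ on all words of length $2\lambda$ and stores the answers in a table.
\item It goes through the graphs on $[k]$ with property $\mathcal{P}$ in lexicographic order. For each of them it uses the table to test all maps $[k]\to\{0,1\}^\lambda$. It outputs the adjacency matrix of the first graph that has no $(M_i,\lambda)$-labeling.
\end{enumerate}
If $\mathcal{P}$ holds for all graphs we omit it.
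\end{definition}

The search may run forever or end without output. The next lemma gives conditions under which it succeeds.

\begin{lemma}\label{lem:search}
There is an absolute constant $a\in\N$ for which the following holds. Suppose that $M_i$ halts within $\tau\ge2\lambda$ steps on every word of length $2\lambda$, and that more than $2^{k\lambda}$ graphs on $[k]$ have property $\mathcal{P}$. Then $\Search_{\mathcal{P}}(i,\lambda,k)$ outputs a graph after $\Oh(2^{a(k^2+k\lambda)}\,\tau\log\tau)$ steps. The hidden constant depends only on $i$ and $\mathcal{P}$.
\end{lemma}
\begin{proof}
An output exists by Fact~\ref{fact:basic}. The first phase consists of $2^{2\lambda}$ simulations of $\Oh(\tau\log\tau)$ steps each. The second phase considers at most $2^{k^2}$ graphs. For each of them it tests $\mathcal{P}$ and $2^{k\lambda}$ maps, and each map requires $k^2$ lookups in a table of $2^{2\lambda}$ bits.
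\end{proof}

\begin{definition}
A triple $(i,c,m)\in\N^3$ is admissible if $2cm+2<2^{m-i-c-2}$. Let $K(i,c,m)$ be the output of $\Search(i,cm,2cm+2)$, if there is one. For every admissible triple for which this output appears within $T(2m)$ steps, the class $\mathcal{C}_T$ contains the graph on $2^m$ vertices obtained by adding isolated vertices to $K(i,c,m)$. It contains no other graphs.
\end{definition}

\begin{lemma}\label{lem:upper}
$\mathcal{C}_T\in\GT(T)$.
\end{lemma}
\begin{proof}
We use labels of length $m$. A vertex $u\in[2cm+2]$ of $K(i,c,m)$ gets the label $1^i01^c0$ followed by $u$, written in binary with $m-i-c-2$ digits. The added vertices get the label $0^m$.

Consider an input $xy$ with $|x|=|y|=m$. The decoder rejects unless $x$ and $y$ are labels of the first kind for the same admissible triple $(i,c,m)$, say with numbers $u$ and $v$. This check takes linear time. The decoder then runs $\Search(i,cm,2cm+2)$ for at most $T(2m)$ steps. It accepts iff the search has output a graph in which $u$ and $v$ are adjacent. Since $T$ is constructible, all of this takes $\Oh(T(2m))$ steps.
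\end{proof}

\begin{lemma}\label{lem:lower}
If $t$ satisfies the condition of Theorem~\ref{thm:time}, then $\mathcal{C}_T\notin\GT(t)$.
\end{lemma}
\begin{proof}
Assume that $(L,c)$ represents $\mathcal{C}_T$ and that $M_i$ decides $L$ in time $\Oh(t)$. For $m\in\N$ put $\lambda=cm$ and $k=2\lambda+2$. The number of graphs on $[k]$ is $2^{k(2\lambda+1)/2}>2^{k\lambda}$, and $k^2+k\lambda\le20c^2m^2$. By Lemma~\ref{lem:search}, the graph $K(i,c,m)$ exists and is found in
\begin{equation}\label{eq:cost}
\Oh\bigl(2^{20ac^2m^2}\,t(2cm)\log t(2cm)\bigr)
\end{equation}
steps, where the hidden constant does not depend on $m$.

Let $d=21ac^2$. Choose a large $n$ that satisfies \eqref{eq:time}, and let $m=\lceil n/2\rceil$. Since $m\le n\le2m$ and $d\ge2c$, we have
\[ T(2m)\ge T(n)\ge 2^{m^2}\cdot2^{20ac^2m^2}\,t(2cm)\log t(2cm). \]
If $n$ is large enough, then this exceeds \eqref{eq:cost} and $(i,c,m)$ is admissible. So $\mathcal{C}_T$ contains a graph on $2^m$ vertices that has $K(i,c,m)$ as an induced subgraph. By assumption this graph has an $(M_i,cm)$-labeling. By Fact~\ref{fact:basic} so does $K(i,c,m)$, which contradicts its definition.
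\end{proof}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} together prove Theorem~\ref{thm:time}. The same construction works for space.

\begin{theorem}\label{thm:space}
Let $s,S$ be space bounds, with $S$ constructible. Suppose that for every $d\in\N$ infinitely many $n$ satisfy $S(n)\ge d\,(n^2+s(dn))$. Then $\GS(S)\not\subseteq\GS(s)$. In particular,
\[ \cc{GL}\subseteq\GS(n^2)\subsetneq\GS(n^3)\subsetneq\dots\subsetneq\cc{GPSPACE}. \]
\end{theorem}
\begin{proof}
Let the search simulate $M_i$ anew at every lookup instead of storing a table. Define the class as before, but require that the search produces its output using at most $S(2m)$ cells. A halting computation of this kind has $2^{\Oh(S(2m))}$ steps. The decoder can therefore abort all other computations with a counter, and the class is in $\GS(S)$.

Suppose that $M_i$ halts on all inputs and works in space $\Oh(s)$. Then $\Search(i,cm,2cm+2)$ stores only one graph, one map and one simulation at a time. It thus needs at most $d\,(m^2+s(2cm))$ cells, for some $d\ge2c$ that depends only on $i$ and $c$. For a large $n$ with $S(n)\ge d\,(n^2+s(dn))$ and $m=\lceil n/2\rceil$, this is at most $S(2m)$. The argument now ends as in Lemma~\ref{lem:lower}.
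\end{proof}

\section{Hereditary Graph Classes}\label{sec:hereditary}

The class $\mathcal{C}_T$ is not hereditary. Its hereditary closure contains $K(i,c,m)$ without the added vertices, and for this graph we would only be allowed labels of length $\Oh(\log(cm))$. In this section we show that hereditary witnesses exist if one accepts the doubly exponential overhead of \cite{Cha18}.

\begin{theorem}\label{thm:her}
For every constructible time bound $T$ there is a hereditary class in $\GT(T)$ with the following property. It lies outside $\GT(t)$ whenever $t$ is a time bound such that for every $d\in\N$ infinitely many $n$ satisfy
\[ T(n)\ge\exp^2(n)\cdot t(dn)\log t(dn). \]
\end{theorem}

Between consecutive levels of the exponential hierarchy, even far longer labels do not help the weaker decoder.

\begin{theorem}\label{thm:gap}
Let $0<\varepsilon<1$, and let $(\cc{A},\cc{B})$ be $(\cc{R},\cc{ALL})$ or $(k\cc{EXP},(k+1)\cc{EXP})$ with $k\ge1$. Then there is a hereditary class $\mathcal{H}\in\cc{GB}$ with the following property. For every $L\in\cc{A}$, every sufficiently large power of two $N$ and every positive integer $\lambda\le N^{1-\varepsilon}$, some graph in $\mathcal{H}$ on $N$ vertices has no $(L,\lambda)$-labeling.
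\end{theorem}

\begin{corollary}
Each of the inclusions $\cc{GEXP}\subsetneq\cc{G2EXP}\subsetneq\dots\subsetneq\cc{GR}\subsetneq\cc{GALL}$ remains strict when restricted to small, hereditary graph classes. In particular, $\cc{GP}\cap\mathbb{H}\neq\cc{GALL}\cap\mathbb{H}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:gap}. Every class with a labeling scheme is small by Fact~\ref{fact:basic}.
\end{proof}

The constant $\varepsilon$ cannot be replaced by a function that tends to zero. Alon \cite[Thm.~1.1]{Alo22} gives every small, hereditary class labels of length $\Oh(N^{1-1/d}\log N)$, for some $d$ that depends on the class. His labels consist of a number and a list of intervals, so they can be decoded in polynomial time.

For the proofs we restrict the search to graphs whose small subgraphs are sparse. An induced subgraph of such a graph is then easy to label for one of two reasons. If it is small, it has bounded degeneracy. If it is large, its labels have room for the parameters of the search.

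\begin{definition}
Let $r\in\N$. A graph on $N$ vertices is $r$-thin if every set of $s$ vertices with $s^r\le N$ spans at most $rs$ edges.
\end{definition}

For fixed $r$ this can be tested in time $\Oh(4^N)$. The next lemma is a variant of a lemma in \cite{HH22}.

\begin{lemma}\label{lem:thin}
Let $0<\varepsilon<1$ and $r\ge8/\varepsilon$. For all large $N$, more than $2^{N^{2-\varepsilon}}$ graphs on $[N]$ are $r$-thin.
\end{lemma}
\begin{proof}
Choose every edge independently with probability $p=N^{-\varepsilon/2}$. A fixed set of $s\le N^{1/r}$ vertices spans $rs$ or more edges with probability at most
\[ \binom{\binom s2}{rs}p^{rs}\le\Bigl(\frac{esp}{2r}\Bigr)^{rs}\le(sp)^{rs}\le N^{(1-r\varepsilon/2)s}\le N^{-3s}. \]
There are at most $N^s$ such sets, so the graph is $r$-thin with probability $1-o(1)$. By Chebyshev's inequality it also has at least $pN^2/4$ edges with probability $1-o(1)$. Once $p\le1/2$, any particular graph with that many edges has probability at most $2^{-pN^2/4}$. Hence for large $N$ the number of $r$-thin graphs is at least $\frac12\cdot2^{N^{2-\varepsilon/2}/4}>2^{N^{2-\varepsilon}}$.
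\end{proof}

\begin{definition}
For $m\in\N$ and $1\le i,\lambda<2^m$, let $H(i,\lambda,m)$ be the output of $\Search_{r\text{-thin}}(i,\lambda,2^m)$, if there is one. The class $\mathcal{H}_{T,r}$ consists of all induced subgraphs of those $H(i,\lambda,m)$ that are output within $T(4m)$ steps. The class $\mathcal{H}_{\infty,r}$ is defined in the same way without a limit on the number of steps.
\end{definition}

Both classes are hereditary by construction.

\begin{lemma}\label{lem:herupper}
$\mathcal{H}_{T,r}\in\GT(T)$ for every constructible time bound $T$, and $\mathcal{H}_{\infty,r}\in\cc{GALL}$.
\end{lemma}
\begin{proof}
Let $G$ be an induced subgraph of $H(i,\lambda,m)$ with $s\ge2$ vertices. The first bit of each label tells the decoder which of the following two cases applies.

Suppose that $s^r\le2^m$. Then every subgraph of $G$ has a vertex of degree at most $2r$. So we can number the vertices $0,\dots,s-1$ such that each has at most $2r$ neighbors with a larger number. A label consists of the number of the vertex and a list of these neighbors, in which unused places repeat the number of the vertex itself. Two vertices are adjacent iff their numbers differ and one of them occurs in the list of the other. This takes $1+(2r+1)\log s$ bits, and decoding takes linear time.

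Suppose that $s^r>2^m$, so that $m\le r\log s$. The label of a vertex $u\in[2^m]$ consists of $1^m0$ followed by $i$, $\lambda$ and $u-1$, each written with $m$ digits. Including the first bit, these are $4m+2$ bits. The decoder runs the search for at most $T(4m)$ steps and reads off the answer. Its input is longer than $4m$, so it works in time $\Oh(T)$. For $\mathcal{H}_{\infty,r}$ the decoder is the language of those inputs for which the search eventually outputs a graph with the edge in question.

In both cases we append zeros until the labels have length $(4r+2)\log s$. The decoder rejects malformed inputs. It also rejects the empty word, which takes care of $s=1$.
\end{proof}

\begin{lemma}\label{lem:herlower}
Let $0<\varepsilon<1$, $r\ge8/\varepsilon$ and $i\in\N$. The following holds for all large $m$, with $N=2^m$ and $1\le\lambda\le N^{1-\varepsilon}$. If $M_i$ halts within $\tau\ge2\lambda$ steps on all words of length $2\lambda$, and
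\[ T(4m)\ge\exp^2(3m)\cdot\tau\log\tau, \]
then $\mathcal{H}_{T,r}$ contains a graph on $N$ vertices that has no $(M_i,\lambda)$-labeling. This includes the case $T=\infty$.
\end{lemma}
\begin{proof}
For large $m$ we have $i,\lambda<2^m$. By Lemma~\ref{lem:thin}, more than $2^{N\lambda}$ graphs on $[N]$ are $r$-thin. By Lemma~\ref{lem:search}, the search outputs $H(i,\lambda,m)$ after $\Oh(2^{2aN^2}\tau\log\tau)$ steps. For large $m$ this is at most $2^{N^3}\tau\log\tau\le T(4m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:her}]
We take $\mathcal{H}_{T,16}$ and $\varepsilon=1/2$. Assume that $(L,c)$ represents this class and that $M_i$ decides $L$ in time $\Oh(t)$. Choose a large $n$ that satisfies the inequality of the theorem for $d=2c$. Put $m=\lceil n/4\rceil$ and $\lambda=cm$, so that $\lambda\le2^{m/2}$. On words of length $2\lambda$ the machine $M_i$ halts within $\tau=\Oh(t(2cm))$ steps, and
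\[ T(4m)\ge T(n)\ge\exp^2(4m-3)\,t(2cm)\log t(2cm)\ge\exp^2(3m)\,\tau\log\tau \]
if $n$ is large enough. Lemma~\ref{lem:herlower} now gives a graph on $2^m$ vertices in the class that has no $(L,cm)$-labeling, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $r=\lceil8/\varepsilon\rceil$. For $(\cc{R},\cc{ALL})$ the class $\mathcal{H}_{\infty,r}$ works by Lemmas~\ref{lem:herupper} and~\ref{lem:herlower}. Otherwise we take $\mathcal{H}_{T,r}$ with $T(n)=\exp^{k+1}(n^2)$. For $N=2^m$, a language in $k\cc{EXP}$ is decided on words of length at most $2N$ within $\tau=\exp^k(N^{\Oh(1)})=\exp^{k+1}(\Oh(m))$ steps. Since $k+1\ge2$, we get $\exp^2(3m)\,\tau\log\tau\le\exp^{k+1}(16m^2)=T(4m)$ for all large $m$. The same two lemmas apply.
\end{proof}

\section{Limits of Diagonalization}\label{sec:oracle}

The factor $2^{dn^2}$ in Theorem~\ref{thm:time} comes from an exhaustive search, so one might hope to reduce it. We now give evidence that this requires a different kind of proof. The proofs of Fact~\ref{fact:padding} and Theorem~\ref{thm:time} remain valid if all machines have access to an oracle $A$. We write $\GT^A(t)$ for the resulting sets of graph classes.

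A nondeterministic circuit accepts an input if some assignment to its auxiliary inputs makes it output~$1$. The size of a circuit counts its inputs as well as its gates. We assume that the absence of large cliques in a random graph has no short certificates.

\begin{hypothesis}\label{hyp}
There is a $\delta>0$ such that the following holds for all large $N$. If a nondeterministic circuit accepts at least half of the graphs on $[N]$ and rejects every graph with a clique of size at least $N^\delta$, then it has size at least $N^{\delta\log N}$.
\end{hypothesis}

Looking for cliques of size $3\log N$ gives such circuits of size $N^{\Oh(\log N)}$. The hypothesis is a nondeterministic and non-uniform analogue of the strongish planted clique hypothesis of \cite{MRS21}. It is thus a stronger kind of assumption than the usual planted clique conjecture.

\begin{theorem}\label{thm:oracle}
If Hypothesis~\ref{hyp} holds, then there is an oracle $A$ with $\GT^A(2^{n^2})=\GT^A(n)$.
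\end{theorem}

\begin{corollary}\label{cor:threshold}
Assume Hypothesis~\ref{hyp} and let $T$ be a constructible time bound. Then $\GT^A(T)\neq\GT^A(n)$ holds for all oracles $A$ iff $\log T(n)/n^2$ is unbounded.
\end{corollary}
\begin{proof}
If the quotient is unbounded, apply Theorem~\ref{thm:time} with $t(n)=n$. If it is bounded, then $\GT^A(T)\subseteq\GT^A(2^{n^2})$ by Fact~\ref{fact:padding}, and Theorem~\ref{thm:oracle} applies.
\end{proof}

An unconditional version of Theorem~\ref{thm:oracle} would separate $\cc{P}$ from $\cc{NP}$.

\begin{fact}
If $\cc{P}=\cc{NP}$, then $\GT^A(2^{n^2})\neq\GT^A(n)$ for every oracle $A$.
\end{fact}
\begin{proof}
The second phase of $\Search(i,\lambda,2\lambda+2)$ does not use the oracle. Each bit of its output is defined from the table by a constant number of quantifiers over words of length $\Oh(\lambda^2)$. If $\cc{P}=\cc{NP}$, then the polynomial hierarchy equals $\cc{P}$, so this phase can be carried out in time $2^{\Oh(\lambda)}$. For $t(n)=n$ the bound \eqref{eq:cost} then becomes $2^{\Oh(m)}$, and the proof of Lemma~\ref{lem:lower} goes through for $T(n)=2^{n^2}$.
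\end{proof}

The idea behind Theorem~\ref{thm:oracle} is to record the answers of all slow decoders in one graph and to hide this graph in the oracle. A label can then point to the place where its vertex is hidden. The difficulty is that the slow decoders have time to read the whole hiding place, so hiding the graph may change it. We therefore first choose a graph that occurs with reasonable probability for a random oracle. We then argue that some oracle which produces this graph also contains it, since otherwise we could certify the absence of cliques.

We need the set lower bound protocol of Goldwasser and Sipser. The following is its usual non-uniform form, obtained by reducing the error and then fixing the coins of the verifier.

\begin{fact}[\cite{GS86}]\label{fact:gs}
For every circuit $C(X,\rho)$ and every $\theta>0$ there is a nondeterministic circuit, of size polynomial in the size of $C$, that accepts every $X$ with $\Pr_\rho[C(X,\rho)=1]\ge2\theta$ and rejects every $X$ with $\Pr_\rho[C(X,\rho)=1]<\theta$.
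\end{fact}

\begin{definition}
Let $b,m\in\N$. A $(b,m)$-block is a tuple $(G_j)_{j\in\{0,1\}^{3bm}}$ of undirected graphs with vertex set $\{0,1\}^{bm}$. It hides a graph $H$ if $H$ is isomorphic to an induced subgraph of some $G_j$. We put $\theta_m=2^{-2^{5m}}$.
\end{definition}

\begin{lemma}\label{lem:hide}
Assume Hypothesis~\ref{hyp}. For every $g\in\N$ there is a $b\in\N$ such that the following holds for all large $m$. Let $D$ be a nondeterministic circuit of size at most $2^{gm^2}$ that accepts at least a fraction $\theta_m$ of all $(b,m)$-blocks. Then for every graph $H$ on $2^{2m}$ vertices, $D$ accepts a block that hides $H$.
\end{lemma}
\begin{proof}
Choose $b\ge6$ with $\delta b>4$ and $\delta b^2>g+1$. Put $N=2^{bm}$ and $w=2^{2m}$, and let $V(H)=\{0,1\}^{2m}$. Suppose that no accepted block hides $H$. We construct a circuit that contradicts Hypothesis~\ref{hyp}.

Let $S_j$ be the set of graphs that occur in position $j$ of an accepted block. The accepted blocks lie in the product of the $N^3$ sets $S_j$. So one of these sets, say $S$, has density at least
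\[ \theta_m^{1/N^3}\ge1-\frac{2^{5m}}{N^3}\ge1-\frac1{2N^2} \]
among all graphs on $\{0,1\}^{bm}$. No graph in $S$ has $H$ as an induced subgraph. Declaring the other positions of the block to be auxiliary inputs turns $D$ into a nondeterministic circuit for $S$.

Identify $\{0,1\}^{bm}$ with the field of $N$ elements. Let $\Sigma$ be the set of permutations $v\mapsto\alpha v+\beta$ with $\alpha\ne0$, and let $h(v)\in V(H)$ consist of the first $2m$ bits of $v$. For a graph $G$ and $\sigma\in\Sigma$ we define a graph $G^\sigma$ by putting, for all $u\ne v$,
\[ \{\sigma(u),\sigma(v)\}\in E(G^\sigma)\quad\text{iff}\quad\Bigl(\{u,v\}\in E(G)\Leftrightarrow\{h(\sigma(u)),h(\sigma(v))\}\in E(H)\Bigr). \]
The map $G\mapsto G^\sigma$ permutes the adjacency bits and negates some of them, so it is a bijection. Let $D'$ be the nondeterministic circuit that accepts $G$ iff $G^\sigma\in S$ for all $\sigma\in\Sigma$. Since $|\Sigma|<N^2$, it accepts at least half of all graphs. For large $m$ its size is
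\[ \Oh\bigl(N^2(2^{gm^2}+N^2)\bigr)\le2^{(g+1)m^2}<N^{\delta\log N}. \]

It remains to show that $D'$ rejects every $G$ that has a clique $Q$ with $|Q|\ge N^\delta$. Note that $|Q|>w^2$. Choose $\sigma\in\Sigma$ uniformly at random, and for $z\in V(H)$ let $Y_z$ count the $v\in Q$ with $h(\sigma(v))=z$. Each $v$ is counted with probability $1/w$. For $u\ne v$ the pair $(\sigma(u),\sigma(v))$ is uniform among the pairs of distinct elements, so both are counted with probability at most $1/w^2$. Hence $Y_z$ has mean $|Q|/w$ and variance at most $|Q|/w$. Chebyshev's inequality gives $\Pr[Y_z=0]\le w/|Q|<1/w$.

So for some $\sigma$ there is, for every $z\in V(H)$, a vertex $v_z\in Q$ with $h(\sigma(v_z))=z$. The vertices $v_z$ are pairwise adjacent in $G$. Therefore the vertices $\sigma(v_z)$ induce a copy of $H$ in $G^\sigma$. Thus $G^\sigma\notin S$, and $D'$ rejects $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
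The oracle depends on two constants $b$ and $m_0$, which we choose below. For every $m\ge m_0$ it stores a $(b,m)$-block $(G_j)$, called level $m$. For $|j|=3bm$ and $|u|=|v|=bm$, the word $juv$ belongs to $A$ iff $\{u,v\}\in E(G_j)$. No other words belong to $A$.

Let $H_m(A)$ be the following bipartite graph. One side consists of the pairs $(i,x)$ with $i\in[m]$ and $x\in\{0,1\}^m$, and the other side consists of the words $y\in\{0,1\}^m$. We join $(i,x)$ and $y$ iff the oracle machine $M_i^A$ accepts $xy$ within $2^{5m^2}$ steps. Isolated vertices are added to bring the number of vertices to $2^{2m}$. This graph depends on only finitely many levels, and there are at most $2^{m2^{2m}}\le2^{2^{3m}}$ possibilities for it. We want level $m$ to hide $H_m(A)$ for all $m\ge m_0$.

\emph{The invariant.} In stage $m\ge m_0$ we choose a graph $H_m^*$ and fix level $m$ so that it hides $H_m^*$. Levels that are not yet fixed are regarded as independent, uniformly random blocks. Let $\mathcal{E}_m$ be the event that $H_l(A)=H_l^*$ for all $l$ with $m_0\le l\le m$. We maintain that $\Pr[\mathcal{E}_m]\ge\theta_m$ after stage $m$. This holds trivially for $m=m_0-1$.

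\emph{Stage $m$.} By the pigeonhole principle we can choose $H_m^*$ such that, before level $m$ is fixed,
\[ \Pr[\mathcal{E}_m]\ge\theta_{m-1}\cdot2^{-2^{3m}}\ge4\theta_m. \]
For a block $X$ let $q(X)$ be the probability of $\mathcal{E}_m$ given that level $m$ equals $X$. The mean of $q$ is at least $4\theta_m$ and $q\le1$. So at least a fraction $2\theta_m$ of all blocks satisfy $q(X)\ge2\theta_m$.

There is a circuit $C$ with $\Pr_\rho[C(X,\rho)=1]=q(X)$. It simulates the at most $m^22^{2m}$ computations that define $H_{m_0}(A),\dots,H_m(A)$ and compares the results with $H_{m_0}^*,\dots,H_m^*$. These graphs and the levels below $m$ are hardwired, and queries to level $m$ are answered from $X$. For the higher levels the circuit keeps a list of the potential edges queried so far, and it answers each new one with a fresh bit of $\rho$. If $m\ge b$, then the levels up to $m$ have $\Oh(2^{5m^2})$ bits in total. Hence $C$ has size $2^{\Oh(m^2)}$, where the constant does not depend on $b$ or $m_0$.

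Fact~\ref{fact:gs} now gives a nondeterministic circuit $D$ of size at most $2^{gm^2}$, for an absolute constant $g$. It accepts at least a fraction $\theta_m$ of all blocks, and it accepts only blocks with $q(X)\ge\theta_m$. We choose $b$ for this $g$ according to Lemma~\ref{lem:hide}, and then $m_0\ge b$ so large that the lemma holds for all $m\ge m_0$. The lemma yields an accepted block $X$ that hides $H_m^*$. We fix level $m$ to be $X$, which preserves the invariant.

\emph{The resulting oracle.} For every $m$ there is a stage $m'\ge m$ after which all levels that $\mathcal{E}_m$ depends on are fixed. At that point $\Pr[\mathcal{E}_m]\ge\Pr[\mathcal{E}_{m'}]>0$, so $\mathcal{E}_m$ holds. Therefore level $m$ of the final oracle $A$ hides $H_m(A)$ for all $m\ge m_0$.

\emph{The fast decoder.} Let a graph class be represented by $(L,c)$, where $M_i^A$ decides $L$ in time $\Oh(2^{n^2})$. For all large $m$ we have $m\ge\max(i,m_0)$, and $M_i^A$ halts within $2^{5m^2}$ steps on inputs of length $2m$. For such an $m$ let $\pi$ embed $H_m(A)$ as an induced subgraph into a graph $G_j$ of level $m$. We replace every label $x\in\{0,1\}^m$ by the word $j\,\pi(i,x)\,\pi(x)$, which has length $5bm$. From the new labels of $x$ and $y$, the decoder forms the query $j\,\pi(i,x)\,\pi(y)$ in linear time. This word belongs to $A$ iff $xy\in L$. For the finitely many remaining $m$ we append zeros to the old labels and build the answers into the decoder. Thus the class is represented by a scheme $(L',5bc)$ with $L'\in\cc{TIME}^A(n)$.
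\end{proof}

\section{Summary and Open Questions}\label{sec:final}

We set out to find when more time lets a decoder represent more graph classes. For well-behaved time bounds from $2^{n^2}$ upward, this happens exactly when the extra time cannot be obtained by padding the labels (Corollary~\ref{cor:exact}). Below $2^{n^2}$ no separation holds relative to all oracles, provided that Hypothesis~\ref{hyp} is true (Corollary~\ref{cor:threshold}). From doubly exponential time upward there are hereditary witnesses (Theorem~\ref{thm:her}).

The most immediate question is whether $\cc{GEXP}\setminus\cc{GP}$ contains a hereditary class. We do not know this. The missing subgraph in Section~\ref{sec:hierarchy} is cheap to find because it is small, whereas the construction in Section~\ref{sec:hereditary} needs all small subgraphs to be easy to label.

It also remains open whether $\cc{GP}$ differs from $\GT(2^{\Oh(n)})$, and whether a weaker assumption suffices for Theorem~\ref{thm:oracle}.

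Finally, Hatami and Hatami \cite{HH22} ask whether their exponent $1/2$ can be raised towards~$1$. Theorem~\ref{thm:gap} achieves this for computable decoders. It says nothing about arbitrary decoders, because the classes constructed there do have short labels.

\end{document}
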